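\documentclass[12pt,a4paper]{article}
\usepackage[left=1.1in,right=1.1in,top=.9in,bottom=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Uniqueness and stability for a semi-linear wave equation with a measurable time-dependent metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $\p_t^2u-\nabla\cdot(A(x,t)\nabla u)+a(x,t)F(u)=0$ in a bounded domain of $\R^n$, $n\geq1$. The medium is unknown during a time interval $(t_1,t_2)$, and $F$ is a power type non-linearity that is not a polynomial. We show that one scalar functional of the Dirichlet-to-Neumann map determines both the matrix $A$ and the non-vanishing coefficient $a$ in a H\"older stable way. The matrix $A$ is Lipschitz in $t$ and only bounded and measurable in $x$. It satisfies no smallness or geometric condition. We also prove uniqueness for smooth saturating non-linearities, for the cubic equation in transversally anisotropic media, and for small disjoint source and receiver sets. The proofs use no high frequency solutions.
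\end{abstract}

The purpose of this paper is to recover the principal part of a semi-linear wave equation when it depends on time and has no regularity in space. Let $\Omega\subset\R^n$, $n\geq1$, be a bounded connected open set with smooth boundary, let $\Sigma=\p\Omega\times[0,T]$, and consider
\begin{equation}\label{eq:main}
\begin{cases}
\p_t^2u-\nabla\cdot(A(x,t)\nabla u)+a(x,t)F(u)=0&\text{in }\Omega\times(0,T),\\
u=f&\text{on }\Sigma,\\
u=\p_tu=0&\text{on }\Omega\times\{0\}.
\end{cases}
\end{equation}
The unknowns are the function $a$ and the symmetric positive definite matrix $A$. Waves propagate according to the Lorentzian metric $-\mathrm{d}t^2+A^{-1}$. All functions are real. Our main results concern the non-linearities
\begin{equation}\label{eq:F}
F(s)=c_+s_+^p+c_-s_-^p,\qquad s_\pm=\max(\pm s,0),\quad p>1,\quad (n-2)p\leq n.
\end{equation}
Let $\B$ be the space of smooth functions on $\Sigma$ that vanish near $t=0$. For small $f\in\B$ the problem \eqref{eq:main} has a unique small solution, and the Dirichlet-to-Neumann map (DN map) $\Lambda f=\nu\cdot A\nabla u|_\Sigma$ is defined in a weak sense. See Section~\ref{sec:forward}.

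For linear equations, time-independent metrics are recovered by the boundary control method \cite{Be87,BK92,KKL01}. That method relies on Tataru's unique continuation theorem \cite{Ta95}, and it extends to coefficients that are analytic in time \cite{Es17}. H\"older stability is known for generic simple time-independent metrics \cite{SU05}. Much less is known for general time dependence. Oksanen, Rakesh and Salo \cite{ORS26} recently proved uniqueness for smooth metrics that are Minkowskian outside a compact set, provided that one of the two metrics is $C^2$-close to the Minkowski metric. Smooth separable wave speeds are treated in \cite{CJLT26}.

Kurylev, Lassas and Uhlmann \cite{KLU18} showed that a non-linear term makes it possible to recover the conformal class of a smooth time-dependent metric. See also \cite{HUZ22,LUW18,NOT23}. These proofs follow singularities or beams along light rays. Lassas, Liimatainen, Potenciano-Machado and Tyni \cite{LLPT22} considered \eqref{eq:main} with $A=I$ and $F(u)=u^m$. They proved that the \emph{one dimensional measurement} $f\mapsto\langle\Lambda f,\psi\rangle$, with a fixed function $\psi$, determines a smooth $a$ in a H\"older stable way. In \cite{LLPT25} they proved H\"older stability for $a$, from the DN map, on a known smooth Lorentzian manifold. Non-integer powers were studied for elliptic equations in \cite{LLST22}. Anttila and Tyni \cite{AT26} have proved uniqueness of a non-smooth $a$ for non-integer powers and $A=I$.

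We show that the measurement of \cite{LLPT22} also determines the principal part, and that it does so for bounded measurable coefficients. The methods above are not available in this class. Already for H\"older continuous coefficients high frequency waves can be trapped near a point \cite{CZ02}, and unique continuation can fail \cite{Fi01}. To our knowledge, neither uniqueness nor stability was known for a general time-dependent principal part of this regularity.

Fix $R>0$ such that $\overline\Omega$ lies in the open ball $B_R(0)$, and fix times with
\begin{equation}\label{eq:times}
2R\leq t_1<t_2\leq T-2R.
\end{equation}
This is essentially the condition on the times in \cite{LLPT22}. We write $Q=\Omega\times(t_1,t_2)$. We also fix a bounded function $a_0$ on $\Omega\times(0,t_1)$, for instance $0$ or $1$.

\begin{definition}[Admissible media]
Let $M\geq1$. A pair $(A,a)$ of measurable functions is admissible if $A$ takes values in the symmetric matrices and, for almost every $x\in\Omega$,
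\[
M^{-1}I\leq A(x,t)\leq MI,\qquad |A(x,t)-A(x,s)|\leq M|t-s|,\qquad |a(x,t)|\leq M,
\]
\[
A(x,t)=I\ \text{ for }t\in\R\setminus(t_1,t_2),\qquad a(x,t)=a_0(x,t)\ \text{ for }t<t_1.
\]
\end{definition}

The Lipschitz condition in time is the usual one for the energy estimate. Below, $(A_1,a_1)$ and $(A_2,a_2)$ are admissible pairs with DN maps $\Lambda_1$ and $\Lambda_2$.

\begin{theorem}[Uniqueness]\label{thm:unique}
Let $F$ be as in \eqref{eq:F} and not a polynomial. There is a function $\psi\in C^\infty(\Sigma)$, independent of the media, with the following property. If $a_2\neq0$ almost everywhere in $Q$ and
\[
\langle\Lambda_1f,\psi\rangle=\langle\Lambda_2f,\psi\rangle\quad\text{for all small }f\in\B,
\]
then $A_1=A_2$ and $a_1=a_2$ almost everywhere in $Q$.
\end{theorem}

The theorem covers $|u|^{p-1}u$ unless $p$ is an odd integer, $|u|^p$ unless $p$ is an even integer, and $u_+^p$. Although $A$ is anisotropic, no change of variables appears in the conclusion. The form of the operator fixes the coordinates.

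Waves in a finely layered medium are close to waves in the homogenized medium \cite{CS78}. Stability in the whole admissible class must therefore be measured in a weak sense. Let $L_j(t)=-\nabla\cdot A_j(\cdot,t)\nabla$ with the Dirichlet condition. We use the norm distance between the inverses $L_j(t)^{-1}$, which metrizes the $G$-convergence of homogenization theory.

\begin{theorem}[H\"older stability with one dimensional measurements]\label{thm:stable}
Let $F$ and $\psi$ be as in Theorem~\ref{thm:unique}. Assume that $a_2\geq M^{-1}$ in $Q$ or that $a_2\leq-M^{-1}$ in $Q$. Let $k\geq2$ and let $\eps_0>0$ be small. If
\begin{equation}\label{eq:delta}
|\langle\Lambda_1f-\Lambda_2f,\psi\rangle|\leq\delta\quad\text{for all }f\in\B\text{ with }\norm{f}_{C^k(\Sigma)}\leq\eps_0,
\end{equation}
then
\begin{equation}\label{eq:stable}
\sup_{t_1\leq t\leq t_2}\norm{L_1(t)^{-1}-L_2(t)^{-1}}_{L^2\to L^2}+\norm{a_1-a_2}_{H^{-1}(Q)}\leq C\delta^\sigma.
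\end{equation}
Here $\sigma>0$ depends only on $n,p,k$, and $C$ depends in addition only on $\Omega$, $R$, $t_1$, $t_2$, $T$, $M$, $c_\pm$ and $\eps_0$.
\end{theorem}

We have not optimized $\sigma$. The estimate also controls noise. Suppose that the measurement is perturbed by an arbitrary, possibly non-linear, function of $f$ of size at most $\delta$. Then \eqref{eq:stable} holds, with $2\delta$ in place of $\delta$, for every admissible pair that fits the perturbed data within $\delta$. Any positive amount of a priori regularity gives stability in strong norms.

\begin{corollary}\label{cor:strong}
In the setting of Theorem~\ref{thm:stable}, let $0<s<1/2$ and assume that $\norm{A_j}_{H^s(Q)}+\norm{a_j}_{H^s(Q)}\leq M$ for $j=1,2$. Then
\[
\norm{A_1-A_2}_{L^2(Q)}+\norm{a_1-a_2}_{L^2(Q)}\leq C\delta^{\sigma'},
\]
where $C$ and $\sigma'>0$ depend also on $s$. If $H^s$ is replaced by $C^s$ in the assumption, then $L^2$ can be replaced by $L^\infty$ in the conclusion.
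\end{corollary}

The first case includes media with jumps, such as admissible coefficients of bounded variation. The method also applies to some smooth non-linearities.

\begin{theorem}[Smooth non-linearities]\label{thm:smooth}
Assume that $a_2\neq0$ almost everywhere in $Q$. In each of the following cases, $A_1=A_2$ and $a_1=a_2$ almost everywhere in $Q$.
\begin{itemize}
\item[(a)] $F$ is a Lipschitz function on $\R$ with distinct finite limits at $\pm\infty$, and $\langle\Lambda_1f,\psi\rangle=\langle\Lambda_2f,\psi\rangle$ for all $f\in\B$.
\item[(b)] $F(u)=u^m$ with $m\geq3$ and $(n-2)m\leq n$, the media satisfy $A_je_1=e_1$, and $\Lambda_1f=\Lambda_2f$ for all small $f\in\B$.
\end{itemize}
\end{theorem}

In (a), $F$ may equal $u^m$ on any bounded interval. Case (b) includes the cubic equation in $\R^{3+1}$, and the remaining block of $A_j$ may depend on all variables. We do not know whether the condition $A_je_1=e_1$ can be removed for polynomial $F$.

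Our last result concerns local data. Let $U,W\subset\Omega$ be non-empty open sets, possibly small and disjoint. For small $f\in C_c^\infty(U\times(0,t_1))$, let $u_j$ solve
\begin{equation}\label{eq:neumann}
\p_t^2u_j-\nabla\cdot(A_j\nabla u_j)+a_jF(u_j)=f,\qquad\nu\cdot A_j\nabla u_j|_\Sigma=0,
\end{equation}
with zero initial data. We write $\dist_\Omega$ for the path distance in $\Omega$.

\begin{theorem}[Local data]\label{thm:local}
Let $F$ be as in Theorem~\ref{thm:unique}, and let $a_2\neq0$ almost everywhere in $Q$. Instead of \eqref{eq:times}, assume that
\[
t_1>2\sup_{x\in\Omega}\dist_\Omega(x,U),\qquad T-t_2>2\sup_{x\in\Omega}\dist_\Omega(x,W).
\]
If $u_1=u_2$ in $W\times(t_2,T)$ for all small $f$, then $A_1=A_2$ and $a_1=a_2$ almost everywhere in $Q$.
\end{theorem}

We now describe the proof. Since $A=I$ up to time $t_1$, we can prescribe the Cauchy data of a linear wave $v$ at that time. The first observation is that $t-c$ solves the linear equation for every $A$ and every constant $c$. The integral identity of \cite{LLPT22}, in the form used for non-integer powers in \cite{LLST22,AT26}, then shows that the measurement determines
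\[
\int a\,v_0\,F(t-c+v)\d x\d t,
\]
where $v_0$ is a fixed wave with boundary value $\psi$. As $F$ is not a polynomial, superpositions of its translates produce a rich class of test functions. This principle underlies Rudin's equimeasurability theorem \cite{Ru76}, and a related deconvolution was used in \cite{KMV23} to recover a non-linearity. Here it lets us localize in time and find the mean square $\int_\Omega a\,v^2\d x$ at each instant. In particular, we learn which waves vanish identically at time $t$.

The second observation is that these spaces of waves determine the operator. For ordinary differential equations this is the classical fact that a curve of Lagrangian subspaces determines a Sturm--Liouville system through its Schwarzian derivative, see \cite{Ov93}. In our case the operators are unbounded, their domains depend on time, and the Schwarzian derivative is not available. We replace it by a finite difference argument, which also gives stability. The argument needs $t$ to be a solution, and so we do not treat unknown lower order terms.

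Section~\ref{sec:forward} sets up the forward problem and the integral identity. Section~\ref{sec:linear} shows that mean squares of waves determine the medium. Theorems~\ref{thm:unique} and~\ref{thm:stable} and Corollary~\ref{cor:strong} are proved in Section~\ref{sec:main}, and Theorems~\ref{thm:smooth} and~\ref{thm:local} in Section~\ref{sec:other}. The appendices contain the proofs of several lemmas.

\section{Forward problem and the DN map}\label{sec:forward}

Let $H=L^2(\Omega)$, with norm $\norm{\cdot}$ and inner product $(\cdot,\cdot)$. Let $V=H_0^1(\Omega)$, except in the proof of Theorem~\ref{thm:local}, where $V=H^1(\Omega)$. Define $L(t):V\to V'$ by
\[
\langle L(t)\phi,\zeta\rangle=\int_\Omega A(x,t)\nabla\phi\cdot\nabla\zeta\d x.
\]
We also write $L(t)$ for the corresponding non-negative self-adjoint operator in $H$. Then $\norm{L(t)-L(s)}_{V\to V'}\leq M|t-s|$, and $\norm{(1+L(t))^{1/2}\phi}$ is uniformly equivalent to $\norm{\phi}_V$. All times below lie in $J=[-3,T+1]$. Constants are uniform over admissible pairs. The next two lemmas are proved in Appendix~\ref{app:A}.

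\begin{lemma}\label{lem:linear}
Let $s\in J$, $(\phi,\zeta)\in V\times H$, $h_0\in L^1(J;H)$ and $h_1\in W^{1,1}(J;V')$. The problem $v''+L(t)v=h_0+h_1$, $v(s)=\phi$, $v'(s)=\zeta$ has a unique solution in $C(J;V)\cap C^1(J;H)$, and
\begin{equation}\label{eq:energy}
\norm{v(t)}_V+\norm{v'(t)}\leq C\big(\norm{\phi}_V+\norm{\zeta}+\norm{h_0}_{L^1H}+\norm{h_1}_{L^\infty V'}+\norm{h_1'}_{L^1V'}\big).
\end{equation}
The last three norms are taken over the interval between $s$ and $t$.
\end{lemma}

Let $X=V\times H$. For $\xi=(\xi_0,\xi_1)\in X$ put
\[
\norm{\xi}_1=\norm{\xi_0}_V+\norm{\xi_1},\qquad\norm{\xi}_0=\norm{\xi_0}+\norm{\xi_1}_{V'}.
\]
Let $v^\xi$ be the solution of $v''+L(t)v=0$ with Cauchy data $\xi$ at time $t_1$. The symplectic form $\omega(\xi,\eta)=(\xi_0,\eta_1)-(\xi_1,\eta_0)$ is conserved:
\begin{equation}\label{eq:omega}
\omega(\xi,\eta)=(v^\xi(t),\p_tv^\eta(t))-(\p_tv^\xi(t),v^\eta(t))\quad\text{for all }t.
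\end{equation}
The norm $\norm{\xi}_0$ is comparable to $\sup\{|\omega(\xi,\eta)|:\norm{\eta}_1\leq1\}$. Hence \eqref{eq:energy} and \eqref{eq:omega} give, uniformly in $t$,
\begin{equation}\label{eq:norms}
\norm{v^\xi(t)}_V+\norm{\p_tv^\xi(t)}\asymp\norm{\xi}_1,\qquad\norm{v^\xi(t)}+\norm{\p_tv^\xi(t)}_{V'}\asymp\norm{\xi}_0.
\end{equation}

Let $E=C([0,T];H^1(\Omega))\cap C^1([0,T];H)$, and let $v_f\in E$ be the solution of \eqref{eq:main} with $a=0$.

\begin{lemma}\label{lem:nonlinear}
Let $F$ be as in \eqref{eq:F}. If $f\in\B$ and $\norm{f}_{C^2}$ is small, then \eqref{eq:main} has a unique solution $u_f$ in a fixed small ball of $E$, and
\begin{equation}\label{eq:born}
\sup_t\norm{F(u_f)-F(v_f)}\leq C\norm{f}_{C^2}^{2p-1}.
\end{equation}
The same holds for \eqref{eq:neumann}. If $F$ is instead bounded and Lipschitz, then \eqref{eq:main} has a unique solution in $E$ for every $f\in\B$, and $\norm{u_f-v_f}_E\leq C$.
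\end{lemma}

\begin{definition}[DN map]
For $w\in C^\infty(\overline\Omega\times[0,T])$ vanishing near $t=T$, set
\[
\langle\Lambda f,w|_\Sigma\rangle=\int_0^T\!\!\int_\Omega\big(-\p_tu_f\,\p_tw+A\nabla u_f\cdot\nabla w+aF(u_f)w\big)\d x\d t.
\]
\end{definition}

By the equation, this depends only on $w|_\Sigma$. Suppose in addition that $(\p_t^2-\Delta)w=0$ and $A\nabla w=\nabla w$. Integration by parts then gives the \textbf{integral identity}
\begin{equation}\label{eq:identity}
\langle\Lambda f,w|_\Sigma\rangle=\int_\Sigma f\,\p_\nu w\d S+\int_0^T\!\!\int_\Omega aF(u_f)\,w\d x\d t.
\end{equation}
The first term on the right does not depend on the medium.

Fix $r<R$ with $\overline\Omega\subset B_r(0)$. As in \cite{LLPT22}, the measurement function is the trace of a plane wave. Let $\chi_0$ be smooth, with $\chi_0=1$ on $(-\infty,t_2+r]$ and $\chi_0=0$ on $[t_2+R,\infty)$. Set
\[
v_0(x,t)=\chi_0(t-x_1),\qquad\psi=v_0|_\Sigma.
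\]
On $\overline\Omega$ we have $v_0=1$ for $t\leq t_2$ and $v_0=0$ near $t=T$. Thus \eqref{eq:identity} holds with $w=v_0$ for every admissible pair.

The boundary values that we use are given by the next lemma, proved in Appendix~\ref{app:B}. Put $k'=k+n+1$.

\begin{lemma}\label{lem:control}
For $\xi\in C_c^\infty(\Omega)^2$ and $\alpha_0,\alpha_1\in\R$ there is $f\in\B$ such that, for every admissible $A$,
\[
v_f=\alpha_0+\alpha_1t+v^\xi\quad\text{for }t\geq t_1,\qquad\norm{f}_{C^k}\leq C(|\alpha_0|+|\alpha_1|+\norm{\xi}_{C^{k'}}).
\]
\end{lemma}

\section{Mean squares of waves determine the medium}\label{sec:linear}

In this section $V$ is $H_0^1(\Omega)$ or $H^1(\Omega)$, and an index $j=1,2$ refers to the medium $(A_j,a_j)$. Note that $v_1^\xi=v_2^\xi$ for $t\leq t_1$.

For $\phi\in H$, let $\gamma_j(t)\phi\in X$ be the element $\xi$ with $v_j^\xi(t)=0$ and $\p_tv_j^\xi(t)=\phi$. Let $S_j(t,s)\phi$ be the value at time $t$ of $v_j^\xi$ with $\xi=\gamma_j(s)\phi$. Then $\norm{\gamma_j(t)\phi}_1\leq C\norm{\phi}$, and by \eqref{eq:omega}
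\begin{equation}\label{eq:gamma}
\omega(\xi,\gamma_j(t)\zeta)=(v_j^\xi(t),\zeta),\qquad\omega(\gamma_j(s)\phi,\gamma_j(t)\zeta)=(S_j(t,s)\phi,\zeta).
\end{equation}
We first compare $S_j$ with the propagator of a frozen operator,
\[
K_{j,t_0}(\tau)=L_j(t_0)^{-1/2}\sin\big(\tau L_j(t_0)^{1/2}\big).
\]

\begin{lemma}\label{lem:freeze}
Let $0<\tau\leq1$, $|s-t_0|\leq\tau$, $|t-t_0|\leq\tau$ and $\phi\in V$. Then the function $z(t)=S_j(t,s)\phi-K_{j,t_0}(t-s)\phi$ satisfies
\[
\norm{z(t)}\leq C\tau^3\norm{\phi}_V,\qquad\norm{z(t)}_{V'}\leq C\tau^4\norm{\phi}_V.
\]
\end{lemma}

\begin{proof}
Let $\norm{\phi}_V=1$ and $y(t)=K_{j,t_0}(t-s)\phi$. By the spectral theorem, $\norm{y}_V\leq C\tau$ and $\norm{y'}_V\leq C$ for $|t-t_0|\leq\tau$. The function $z$ has zero Cauchy data at time $s$ and solves
\[
z''+L_j(t)z=h_1,\qquad h_1=(L_j(t_0)-L_j(t))y.
\]
On the same interval $\norm{h_1}_{V'}\leq C\tau^2$ and $\norm{h_1'}_{V'}\leq C\tau$. Lemma~\ref{lem:linear} gives $\norm{z}_V+\norm{z'}\leq C\tau^2$, and the equation then gives $\norm{z''}_{V'}\leq C\tau^2$. Integrate $z'$ once and $z''$ twice.
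\end{proof}

The following proposition is the main step of the paper. Its hypothesis says that a wave which vanishes at time $t$ in the first medium is small at time $t$ in the second.

\begin{proposition}\label{prop:key}
Let $\beta\geq0$ and assume that
\begin{equation}\label{eq:beta}
|\omega(\gamma_1(t)\phi,\gamma_2(t)\zeta)|\leq\beta\norm{\phi}\norm{\zeta}\quad\text{for all }\phi,\zeta\in H,\ t\in[t_1,t_2].
\end{equation}
Then for $t\in[t_1,t_2]$ and $\xi\in X$,
\begin{equation}\label{eq:wavesclose}
\norm{v_1^\xi(t)-v_2^\xi(t)}_{V'}\leq C\beta^{1/3}\norm{\xi}_1.
\end{equation}
If $V=H_0^1(\Omega)$, then also $\norm{L_1(t)^{-1}-L_2(t)^{-1}}_{H\to H}\leq C\beta^{1/12}$.
\end{proposition}

\begin{proof}
We may assume that $\beta\leq1$. For $t\leq t_1$ we have $\gamma_1(t)=\gamma_2(t)$, and the left side of \eqref{eq:beta} is zero. So \eqref{eq:beta} holds for all $t\leq t_2$. Fix $\phi,\zeta$ in the unit ball of $V$, let $0<\tau\leq1$, and put
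\[
G(s,t)=\omega(\gamma_1(s)\phi,\gamma_2(t)\zeta).
\]

\noindent\textbf{Step 1.} We claim that for $t\leq t_2$,
\begin{align}
|G(t+\tau,t)+G(t-\tau,t)|&\leq C(\tau^3+\beta),\label{eq:G1}\\
|G(t,t+\tau)+G(t,t-\tau)|&\leq C(\tau^3+\beta).\label{eq:G2}
\end{align}
Let $\xi=\gamma_1(t+\tau)\phi+\gamma_1(t-\tau)\phi$. Since $K_{1,t}$ is odd, Lemma~\ref{lem:freeze} with $t_0=t$ gives
\[
\norm{v_1^\xi(t)}=\norm{S_1(t,t+\tau)\phi+S_1(t,t-\tau)\phi}\leq C\tau^3.
\]
Write $\xi=\xi'+\gamma_1(t)\phi'$ with $\phi'=\p_tv_1^\xi(t)$, so that $\norm{\phi'}\leq C$. The wave $v_1^{\xi'}$ has Cauchy data $(v_1^\xi(t),0)$ at time $t$. Hence $\norm{\xi'}_0\leq C\tau^3$ by \eqref{eq:norms}, and
\[
|\omega(\xi,\gamma_2(t)\zeta)|\leq\norm{\xi'}_0\norm{\gamma_2(t)\zeta}_1+\beta\norm{\phi'}\norm{\zeta}\leq C(\tau^3+\beta).
\]
This is \eqref{eq:G1}. Exchanging the two media gives \eqref{eq:G2}.

\noindent\textbf{Step 2.} Let $t\in[t_1,t_2]$. Applying \eqref{eq:G2} at $t-\tau$ and then \eqref{eq:G1} at $t-2\tau$, we find
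\[
G(t-\tau,t)=-G(t-\tau,t-2\tau)+O(\tau^3+\beta)=G(t-3\tau,t-2\tau)+O(\tau^3+\beta).
\]
Thus $G(t-\tau,t)$ is almost unchanged when $t$ is replaced by $t-2\tau$. After at most $C/\tau$ such steps we reach a time $t_*\in(t_1-2\tau,t_1]$. Up to that time both media are Euclidean, so by \eqref{eq:gamma}
\[
G(t_*-\tau,t_*)=(K_{1,t_*}(\tau)\phi,\zeta)=\tau(\phi,\zeta)+O(\tau^3).
\]
Therefore
\begin{equation}\label{eq:G3}
G(t-\tau,t)=\tau(\phi,\zeta)+O(\tau^2+\beta/\tau).
\end{equation}

\noindent\textbf{Step 3.} Let $\eta=\gamma_2(t)\zeta$ and $y=v_1^\eta$. By \eqref{eq:gamma}, $G(s,t)=-(y(s),\phi)$, and \eqref{eq:beta} gives $\norm{y(t)}\leq\beta$. Since $\norm{y''}_{V'}\leq C$, Taylor's formula yields
\[
G(t-\tau,t)=\tau(y'(t),\phi)+O(\tau^2+\beta).
\]
Comparing with \eqref{eq:G3} and taking the supremum over $\phi$, we get
\[
\norm{y'(t)-\zeta}_{V'}\leq C(\tau+\beta/\tau^2).
\]
Choose $\tau=\beta^{1/3}$, or let $\tau\to0$ if $\beta=0$. In the first medium, the element $\gamma_2(t)\zeta-\gamma_1(t)\zeta$ has Cauchy data $(y(t),y'(t)-\zeta)$ at time $t$. So \eqref{eq:norms} gives
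\begin{equation}\label{eq:gammaclose}
\norm{\gamma_1(t)\zeta-\gamma_2(t)\zeta}_0\leq C\beta^{1/3}\norm{\zeta}_V\quad\text{for }t\leq t_2.
\end{equation}
Now \eqref{eq:wavesclose} follows from the first formula in \eqref{eq:gamma}.

\noindent\textbf{Step 4.} Let $V=H_0^1(\Omega)$, $t\in[t_1,t_2]$, and let $g_1,g_2$ be unit vectors of $H$. Take $\phi=L_1(t)^{-1}g_1$ and $\zeta=L_2(t)^{-1}g_2$. These are bounded in $V$. By \eqref{eq:gamma} and \eqref{eq:gammaclose},
\[
|(S_1(t,t-\tau)\phi,\zeta)-(S_2(t,t-\tau)\phi,\zeta)|\leq C\beta^{1/3}.
\]
By Lemma~\ref{lem:freeze}, we may replace $S_j(t,t-\tau)$ by $K_{j,t}(\tau)$ with an error $O(\tau^4)$. The inequality $|\sin s-s+s^3/6|\leq Cs^4$ and the spectral theorem give
\[
\Big|(K_{1,t}(\tau)\phi,\zeta)-\tau(\phi,\zeta)+\frac{\tau^3}{6}(g_1,\zeta)\Big|\leq C\tau^4\norm{g_1}\norm{L_1(t)^{1/2}\zeta}\leq C\tau^4.
\]
In the same way, $(\phi,K_{2,t}(\tau)\zeta)=\tau(\phi,\zeta)-\frac{\tau^3}{6}(\phi,g_2)+O(\tau^4)$. As $K_{2,t}(\tau)$ is self-adjoint, subtraction gives
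\[
|((L_1(t)^{-1}-L_2(t)^{-1})g_1,g_2)|=|(\phi,g_2)-(g_1,\zeta)|\leq C(\tau+\beta^{1/3}\tau^{-3}).
\]
Choose $\tau=\beta^{1/12}$, or let $\tau\to0$ if $\beta=0$.
\end{proof}

For $\chi\in C_c^\infty(t_1,t_2)$, $\xi\in X$ and $\ell=1,2$, define
\[
I_\ell(\chi,\xi)=\int_Q\chi(t)\big(a_1(v_1^\xi)^\ell-a_2(v_2^\xi)^\ell\big)\d x\d t.
\]

\begin{proposition}\label{prop:unique}
Assume that $a_2\neq0$ almost everywhere in $Q$, and that $I_2(\chi,\xi)=0$ for all $\chi$ and all $\xi$ in a dense subset of $X$. Then $A_1=A_2$ and $a_1=a_2$ almost everywhere in $Q$.
\end{proposition}

\begin{proof}
We use continuity, polarization and the separability of $X$. They show that for almost every $t\in(t_1,t_2)$,
\begin{equation}\label{eq:gram}
(a_1(t)v_1^\xi(t),v_1^\eta(t))=(a_2(t)v_2^\xi(t),v_2^\eta(t))\quad\text{for all }\xi,\eta\in X.
\end{equation}
Fix such a $t$ for which also $a_2(\cdot,t)\neq0$ almost everywhere. As $\eta$ varies, $v_2^\eta(t)$ ranges over $V$. Hence $v_1^\xi(t)=0$ implies $v_2^\xi(t)=0$. So \eqref{eq:beta} holds with $\beta=0$ for almost every $t$. By \eqref{eq:gamma}, the maps $t\mapsto\gamma_j(t)\phi$ are Lipschitz in $\norm{\cdot}_0$, and they are bounded in $\norm{\cdot}_1$. Thus \eqref{eq:beta} holds with $\beta=0$ for every $t$.

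Proposition~\ref{prop:key} now gives $v_1^\xi=v_2^\xi$ in $Q$. Then $(L_1(t)-L_2(t))v_1^\xi(t)=0$ for all $\xi$, so $L_1(t)=L_2(t)$. Test this with $\zeta\cos(\lambda x\cdot e)$ and $\zeta\sin(\lambda x\cdot e)$, where $\zeta\in C_c^\infty(\Omega)$ and $e\in\R^n$, and add the results. The coefficient of $\lambda^2$ is $\int\zeta^2(A_1-A_2)e\cdot e\d x$, and it must vanish. Hence $A_1=A_2$. Finally \eqref{eq:gram} gives $a_1=a_2$.
\end{proof}

\begin{proposition}\label{prop:stable}
Let $V=H_0^1(\Omega)$, and let $a_2$ be as in Theorem~\ref{thm:stable}. Assume that for some integer $N$ and some $\mu\geq0$,
\begin{equation}\label{eq:mu}
|I_\ell(\chi,\xi)|\leq\mu\norm{\chi}_{C^N}\norm{\xi}_1^\ell\quad\text{for all }\chi,\ \xi\text{ and }\ell=1,2.
\end{equation}
Then the left side of \eqref{eq:stable} is at most $C\mu^{\sigma_0}$, where $\sigma_0>0$ depends only on $N$.
\end{proposition}

\begin{proof}
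We may assume that $0<\mu\leq1$. Let $0<\tau\leq1$ and $t\in[t_1,t_2]$. Choose $\chi\geq0$ with integral one, supported in $(t-\tau,t+\tau)\cap(t_1,t_2)$, and with $\norm{\chi}_{C^N}\leq C\tau^{-N-1}$. Let $\xi=\gamma_1(t)\phi$ with $\norm{\phi}=1$. For $s$ in the support of $\chi$ we have $\norm{v_1^\xi(s)}\leq C\tau$ and $\norm{v_2^\xi(s)-v_2^\xi(t)}\leq C\tau$. Since $a_2$ has a fixed sign and $|a_2|\geq M^{-1}$, \eqref{eq:mu} with $\ell=2$ gives
\[
\norm{v_2^\xi(t)}^2\leq C(\tau^2+\mu\tau^{-N-1}).
\]
With $\tau=\mu^{1/(N+3)}$, this proves \eqref{eq:beta} with $\beta=C\mu^{1/(N+3)}$. Proposition~\ref{prop:key} bounds the first term of \eqref{eq:stable}. Interpolating \eqref{eq:wavesclose} with the energy estimate also gives
\[
\norm{v_1^\xi(t)-v_2^\xi(t)}\leq C\beta^{1/6}\norm{\xi}_1.
\]

Let $b=a_1-a_2$ in $Q$, extended by zero. Let $\tau\in(0,1]$ be arbitrary again, and let $\chi_\tau$ be a standard mollifier in time, supported in $(-\tau,\tau)$. For $t\in(t_1+\tau,t_2-\tau)$ and $\norm{\phi}_V=1$, choose $\xi$ so that $v_1^\xi$ has Cauchy data $(\phi,0)$ at time $t$. We write
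\[
a_1v_1^\xi-a_2v_2^\xi=b\phi+b(v_1^\xi-\phi)+a_2(v_1^\xi-v_2^\xi)
\]
and apply \eqref{eq:mu} with $\ell=1$ and $\chi=\chi_\tau(t-\cdot)$. This gives
\[
\norm{(\chi_\tau*b)(t)}_{V'}\leq C(\tau+\beta^{1/6}+\mu\tau^{-N-1}).
\]
The remaining $t\in(t_1,t_2)$ have measure at most $2\tau$, and $\norm{b-\chi_\tau*b}_{H^{-1}(Q)}\leq C\tau$ because $b$ is bounded. Thus
\[
\norm{b}_{H^{-1}(Q)}\leq C(\tau^{1/2}+\beta^{1/6}+\mu\tau^{-N-1}).
\]
Take $\tau=\mu^{1/(N+2)}$.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

The next lemma is the only place where we use that $F$ is not a polynomial.

\begin{lemma}\label{lem:translates}
Let $F$ be a real function that is positively homogeneous of degree $p\geq0$ and does not agree almost everywhere with a polynomial. Let $N=\lceil p\rceil+4$, $\ell\in\{1,2\}$ and $\chi\in C_c^\infty(t_1,t_2)$. There is a real Schwartz function $\kappa$ such that $\Phi(s)=\int F(s-c)\kappa(c)\d c$ satisfies $\Phi^{(\ell)}=\chi$ on $[0,T]$ and
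\[
\norm{\Phi}_{C^3(\R)}+\int(1+|c|)^p|\kappa(c)|\d c\leq C\norm{\chi}_{C^N}.
\]
\end{lemma}

\begin{proof}
The Fourier transform $\widehat F$ is homogeneous of degree $-p-1$ and $F$ is real. Hence $\widehat F(\rho)=z|\rho|^{-p-1}$ for $\rho>0$ and $\widehat F(\rho)=\bar z|\rho|^{-p-1}$ for $\rho<0$, with some $z\in\mathbb C$. If $z=0$, then $\widehat F$ is supported at the origin and $F$ is a polynomial. So $z\neq0$.

Let $\rho_0=\pi/T$. Fix a function $q$ such that $\widehat q\in C_c^\infty(-\rho_0/4,\rho_0/4)$ is even, non-negative and not zero. Then $q>0$ on $[0,T]$. Let $\Theta$ be the odd $2T$-periodic function that equals $\chi/q$ on $[0,T]$. It is smooth, and its Fourier coefficients satisfy $\Theta_0=0$ and $|\Theta_m|\leq C|m|^{-N}\norm{\chi}_{C^N}$. The Schwartz function $\Psi=q\Theta$ equals $\chi$ on $[0,T]$, and
\[
\widehat\Psi(\rho)=\sum_{m\neq0}\Theta_m\,\widehat q(\rho-m\rho_0)
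\]
vanishes for $|\rho|\leq\rho_0/2$. Define $\widehat\Phi=(i\rho)^{-\ell}\widehat\Psi$ and $\widehat\kappa=\widehat\Phi/\widehat F$. Then $\Phi$ and $\kappa$ are real Schwartz functions with $\Phi^{(\ell)}=\Psi$ and $F*\kappa=\Phi$. Moreover
\[
|\widehat\Phi(\rho)|\leq C\norm{\chi}_{C^N}(1+|\rho|)^{-N-1},\qquad|\p_\rho^i\widehat\kappa(\rho)|\leq C_i\norm{\chi}_{C^N}(1+|\rho|)^{p-N}
\]
for every $i\geq0$. The claimed bounds follow by Fourier inversion.
\end{proof}

We also need a smoothing lemma, proved in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:smooth}
Let $\xi\in H_0^1(\Omega)\times H$ with $\norm{\xi}_1\leq1$, and let $0<h\leq1$. There is $\xi_h\in C_c^\infty(\Omega)^2$ with $\norm{\xi_h}_1\leq C$, $\norm{\xi-\xi_h}_0\leq Ch$ and $\norm{\xi_h}_{C^{k'}}\leq Ch^{-k'-n}$.
\end{lemma}

\subsection{Proof of Theorems \ref{thm:unique} and \ref{thm:stable}}

Assume \eqref{eq:delta}. The left side of \eqref{eq:stable} is bounded, so we may assume that $0\leq\delta\leq1$. Let $Q'=\Omega\times(t_1,T)$. For a function $\Phi$ on $\R$ put
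\[
D(\Phi,\xi)=\int_{Q'}v_0\big(a_1\Phi(t+v_1^\xi)-a_2\Phi(t+v_2^\xi)\big)\d x\d t.
\]

\noindent\textbf{Step 1.} We isolate the leading non-linear term. Let $\norm{f}_{C^k}=1$ and $0<\eps\leq\eps_0$. Apply \eqref{eq:identity} and \eqref{eq:born} to $\eps f$, and use the homogeneity of $F$. For $t<t_1$ the two media and the linear waves $v_{1,f},v_{2,f}$ coincide. Hence
\[
\Big|\int_{Q'}v_0\big(a_1F(v_{1,f})-a_2F(v_{2,f})\big)\d x\d t\Big|\leq\delta\eps^{-p}+C\eps^{p-1}.
\]
Choose $\eps=\eps_0\delta^{1/(2p-1)}$, or let $\eps\to0$ if $\delta=0$. By homogeneity, for every $f\in\B$ the left side is at most $C\delta_1\norm{f}_{C^k}^p$, where $\delta_1=\delta^{(p-1)/(2p-1)}$. Now take $f$ from Lemma~\ref{lem:control} with $\alpha_0=-c$ and $\alpha_1=1$. We obtain, for $c\in\R$ and $\xi\in C_c^\infty(\Omega)^2$,
\begin{equation}\label{eq:shifted}
|D(F(\cdot-c),\xi)|\leq C\delta_1(1+|c|+\norm{\xi}_{C^{k'}})^p.
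\end{equation}

\noindent\textbf{Step 2.} We localize in time. Let $\chi\in C_c^\infty(t_1,t_2)$ with $\norm{\chi}_{C^N}=1$, and let $\kappa,\Phi$ be given by Lemma~\ref{lem:translates}. Multiply by $\kappa(c)$ in \eqref{eq:shifted} and integrate in $c$. Fubini's theorem applies because $v_j^\xi\in L^p(Q')$, and it gives
\begin{equation}\label{eq:DPhi}
|D(\Phi,\xi)|\leq C\delta_1(1+\norm{\xi}_{C^{k'}})^p.
\end{equation}
Since $\Phi$ is bounded in $C^3(\R)$, for all real $t$ and $y$ we have
\begin{align*}
|\Phi(t+y)-\Phi(t)-\Phi'(t)y|&\leq Cy^2,\\
|\Phi(t+y)+\Phi(t-y)-2\Phi(t)-\Phi''(t)y^2|&\leq C|y|^{2+1/n}.
\end{align*}
Recall that $H^1(\Omega)\subset L^{2+1/n}(\Omega)$, that $\Phi^{(\ell)}=\chi$ on $[0,T]$, and that $v_0=1$ in $Q$. Thus for $\norm{\xi}_1\leq C$ and $0<\eps\leq1$,
\begin{align*}
D(\Phi,\eps\xi)-D(\Phi,0)&=\eps I_1(\chi,\xi)+O(\eps^2)&&\text{if }\ell=1,\\
D(\Phi,\eps\xi)+D(\Phi,-\eps\xi)-2D(\Phi,0)&=\eps^2I_2(\chi,\xi)+O(\eps^{2+1/n})&&\text{if }\ell=2.
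\end{align*}
Together with \eqref{eq:DPhi}, this yields for $\ell=1,2$
\begin{equation}\label{eq:Ismooth}
|I_\ell(\chi,\xi)|\leq C\big(\eps^{1/n}+\eps^{-2}\delta_1(1+\norm{\xi}_{C^{k'}})^p\big).
\end{equation}
If $\delta=0$, let $\eps\to0$. Then $I_2(\chi,\xi)=0$ for all $\xi\in C_c^\infty(\Omega)^2$, and Proposition~\ref{prop:unique} proves Theorem~\ref{thm:unique}.

\noindent\textbf{Step 3.} Let $\delta>0$ and $\norm{\xi}_1\leq1$, and take $\xi_h$ from Lemma~\ref{lem:smooth}. By \eqref{eq:norms},
\[
\norm{v_j^\xi(t)-v_j^{\xi_h}(t)}\leq Ch,\qquad\text{so}\qquad|I_\ell(\chi,\xi)-I_\ell(\chi,\xi_h)|\leq Ch.
\]
Apply \eqref{eq:Ismooth} to $\xi_h$ with $\eps=h^n$. This gives
\[
|I_\ell(\chi,\xi)|\leq C(h+h^{-\theta}\delta_1),\qquad\theta=2n+(k'+n)p.
\]
Choosing $h=\delta_1^{1/(1+\theta)}$, we obtain \eqref{eq:mu} with $\mu=C\delta_1^{1/(1+\theta)}$. Proposition~\ref{prop:stable} now proves Theorem~\ref{thm:stable}.\qed

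\subsection{Proof of Corollary \ref{cor:strong}}

Fix $t$, omit it from the notation, and put $d=\norm{L_1^{-1}-L_2^{-1}}_{H\to H}$. Let $\mathcal C\subset\Omega$ be a cube with side $h\leq1$ and center $x_0$. Let $\bar A_j$ be the mean of $A_j$ over $\mathcal C$, and let
\[
o_{\mathcal C}^2=h^{-n}\sum_{j=1,2}\int_{\mathcal C}|A_j-\bar A_j|^2\d x.
\]
Take $\phi(x)=h^{1-n/2}\phi_0((x-x_0)/h)$, with $\phi_0$ smooth and compactly supported in the unit cube. Then $\norm{L_j\phi}_{V'}\leq C$. We can write $L_j\phi=g_j+e_j$, where $g_j=-\nabla\cdot\bar A_j\nabla\phi$, $\norm{g_j}\leq C/h$ and $\norm{e_j}_{V'}\leq Co_{\mathcal C}$. From the identity
\[
\langle(L_1-L_2)\phi,\phi\rangle=\langle L_1\phi,(L_2^{-1}-L_1^{-1})L_2\phi\rangle
\]
we get
\[
\Big|\int(\bar A_1-\bar A_2)\nabla\phi_0\cdot\nabla\phi_0\d x\Big|\leq C(dh^{-2}+o_{\mathcal C}).
\]
The test functions in the proof of Proposition~\ref{prop:unique} show that the matrices $\int\nabla\phi_0\otimes\nabla\phi_0\d x$ span the symmetric matrices. Using finitely many $\phi_0$, we conclude that $|\bar A_1-\bar A_2|\leq C(dh^{-2}+o_{\mathcal C})$.

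Now sum over the cubes of a grid of side $h$ that are contained in $\Omega$. They cover $\Omega$ up to a set of measure $O(h)$. By the fractional Poincar\'e inequality, $\sum h^no_{\mathcal C}^2\leq Ch^{2s}\sum_j\norm{A_j}_{H^s(\Omega)}^2$. Squaring and integrating in $t$, we obtain from Theorem~\ref{thm:stable}
\[
\norm{A_1-A_2}_{L^2(Q)}\leq C(\delta^\sigma h^{-2}+h^s).
\]
For $\delta\leq1$ take $h=\delta^{\sigma/(2+s)}$. The estimate for $a_1-a_2$ follows by interpolation between $H^{-1}(Q)$ and $H^s(Q)$. In the H\"older case, use $C^s\subset H^{s/2}$ and then interpolate between $L^2(Q)$ and $C^s(Q)$.\qed

\section{Proofs for smooth non-linearities and for local data}\label{sec:other}

\subsection{Proof of Theorem \ref{thm:smooth}}

(a) Let $F_0(s)=F(\pm\infty)$ for $\pm s>0$. This function is homogeneous of degree zero and is not a polynomial. Let $f$ be as in Step~1 above, so that $v_{j,f}=t-c+v_j^\xi$ in $Q'$. The solutions $u_{1,\lambda f}$ and $u_{2,\lambda f}$ agree for $t<t_1$. So \eqref{eq:identity} gives, for all $\lambda>0$,
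\[
\int_{Q'}v_0\big(a_1F(u_{1,\lambda f})-a_2F(u_{2,\lambda f})\big)\d x\d t=0.
\]
By Lemma~\ref{lem:nonlinear}, $u_{j,\lambda f}/\lambda\to v_{j,f}$ in $L^2$ as $\lambda\to\infty$, and hence almost everywhere along a sequence. For all but countably many $c$, the sets $\{t+v_j^\xi=c\}$ have measure zero. For these $c$, dominated convergence gives $D(F_0(\cdot-c),\xi)=0$. Step~2 applies to $F_0$ with $p=0$ and $\delta_1=0$, and it proves the claim.

(b) Let $h_+\in C_c^\infty(R,\infty)$ and $h_-\in C_c^\infty(-\infty,t_2+R)$. Since $A_je_1=e_1$, the plane waves $h_\pm(t\pm x_1)$ solve the linear equation in both media. On $\overline\Omega$ the first vanishes near $t=0$ and the second near $t=T$. Thus \eqref{eq:identity} holds with $w=h_-(t-x_1)$. We may also add a multiple of $h_+(t+x_1)$ to the boundary value of Lemma~\ref{lem:control}. The argument of Step~1 gives, for all $\alpha,\lambda\in\R$ and $\xi\in C_c^\infty(\Omega)^2$,
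\[
\int_{Q'}h_-\big(a_1(\alpha+\lambda h_++v_1^\xi)^m-a_2(\alpha+\lambda h_++v_2^\xi)^m\big)\d x\d t=0.
\]
The coefficient of $\alpha^{m-3}\lambda$ shows that
\[
\int_{Q'}h_+(t+x_1)\,h_-(t-x_1)\big(a_1(v_1^\xi)^2-a_2(v_2^\xi)^2\big)\d x\d t=0.
\]
Push the finite measure $(a_1(v_1^\xi)^2-a_2(v_2^\xi)^2)\d x\d t$ on $Q'$ forward to the $(x_1,t)$-plane. The result vanishes in the open set $\{t+x_1>R,\ t-x_1<t_2+R\}$, which contains the image of $Q$ by \eqref{eq:times}. Hence $I_2(\chi,\xi)=0$, and Proposition~\ref{prop:unique} applies.\qed

\subsection{Proof of Theorem \ref{thm:local}}

Here $V=H^1(\Omega)$. We use the Holmgren--John uniqueness theorem, see \cite{KKL01}. It states that a solution of $(\p_t^2-\Delta)z=0$ in $\Omega\times(0,t_1)$ that vanishes in $U\times(0,t_1)$ also vanishes where $\dist_\Omega(x,U)<\min(t,t_1-t)$. By our assumption on $t_1$, such a solution vanishes in all of $\Omega$ for $t$ near $t_1/2$. If it solves the Neumann problem with Cauchy data in $H\times V'$, it is therefore zero. By duality, the Cauchy data at time $t_1$ of the linear waves with sources $f\in C_c^\infty(U\times(0,t_1))$ are dense in $X$. The analogous statement holds backward in time for $W\times(t_2,T)$.

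Let $g\in C_c^\infty(W\times(t_2,T))$, and let $w_j$ solve $w_j''+L_j(t)w_j=g$ with zero Cauchy data at time $T$. Green's formula and \eqref{eq:born} give, with integrals over $\Omega\times(0,T)$,
\[
\int g\,u_{j,\eps f}=\eps\int f\,w_j-\eps^p\int a_jw_jF(v_{j,f})+O(\eps^{2p-1}).
\]
The left side does not depend on $j$. The terms of order $\eps$ show that $w_1=w_2$ in $U\times(0,t_1)$, and hence in $\Omega\times(0,t_1)$. So there is one $\eta\in X$ with $w_j=v_j^\eta$ in $Q$ for $j=1,2$. As $g$ varies, the Cauchy data of $w_1$ at time $t_2$ range over a dense subset of $X$. By \eqref{eq:norms}, so does $\eta$.

In the terms of order $\eps^p$, the integrals over $t<t_1$ cancel. Therefore
\[
\int_{Q'}\big(a_1w_1F(v_1^\xi)-a_2w_2F(v_2^\xi)\big)\d x\d t=0
\]
for a dense set of $\xi\in X$, and by continuity for all $\xi\in X$. The function $t-c$ solves the Neumann problem in both media. So we may replace $v_j^\xi$ by $t-c+\eps v_j^\xi$. Integrate against $\kappa(c)$ from Lemma~\ref{lem:translates} with $\ell=1$, and differentiate at $\eps=0$. The differentiation is justified because $\Phi'$ is bounded. We get
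\[
\int_Q\chi(t)\big(a_1v_1^\eta v_1^\xi-a_2v_2^\eta v_2^\xi\big)\d x\d t=0.
\]
Taking $\xi=\eta$ gives $I_2(\chi,\eta)=0$ for a dense set of $\eta$. Proposition~\ref{prop:unique} completes the proof.\qed

\appendix
\section{Proofs for the forward problem}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
Suppose first that $A$ is smooth in $t$ with values in $L^\infty(\Omega)$, and that $h_0,h_1$ are smooth with values in $H$. Existence, uniqueness and the energy identity are then proved in \cite[Chapter 3, Section 8]{LM72}. For $e=\norm{v'}^2+\langle Lv,v\rangle+\norm{v}^2$ the identity gives
\[
e'=\langle L'v,v\rangle+2(v,v')+2(h_0+h_1,v').
\]
Integrate the term with $h_1$ by parts in time and apply Gronwall's lemma. This gives \eqref{eq:energy} with a constant depending only on $M$ and $T$. If $h_0=h_1=0$, then $e(t)\leq\exp(C|t-s|)e(s)$.

For general $A$, mollify in time to get operators $L_i$ with $\norm{L_i-L}_{V\to V'}\to0$ uniformly. A subsequence of the corresponding solutions has Cauchy data that converge weakly in $X$ at every time. The limit is a solution with weakly continuous Cauchy data, and it satisfies the same inequalities.

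Solutions of this kind are unique. Indeed, let $v$ solve the homogeneous equation with zero data at time $s$. Let $w_i$ solve $w_i''+L_iw_i=0$ with fixed data at time $t$. The derivative of $(v,w_i')-(v',w_i)$ is $\langle(L-L_i)v,w_i\rangle$, which tends to zero. So the data of $v$ at time $t$ vanish.

By uniqueness, a homogeneous solution satisfies $e(t)\leq\exp(C|t-s|)e(s)$ for all $s$ and $t$. Thus $e$ is continuous, and the Cauchy data are strongly continuous. Duhamel's formula extends this to smooth $h_0,h_1$. General $h_0,h_1$ follow by density and \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nonlinear}]
Extend $f$ to a smooth function $\tilde f$ on $\overline\Omega\times[0,T]$ that vanishes near $t=0$ and satisfies $\norm{\tilde f}_{C^2}\leq C\norm{f}_{C^2}$. Lemma~\ref{lem:linear} with $h_0=-\p_t^2\tilde f$ and $h_1=\nabla\cdot A\nabla\tilde f$ gives $v_f-\tilde f$, and $\norm{v_f}_E\leq C\norm{f}_{C^2}$. For \eqref{eq:neumann} we simply take $h_0=f$.

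Let $\mathcal G:L^1(0,T;H)\to E$ be the solution operator with zero initial and boundary data. We must solve $u=v_f-\mathcal G(aF(u))$. By \eqref{eq:F} we have $H^1(\Omega)\subset L^{2p}(\Omega)$, so
\[
\sup_t\norm{F(u)-F(w)}\leq C(\norm{u}_E+\norm{w}_E)^{p-1}\norm{u-w}_E.
\]
For small $f$, the map $u\mapsto v_f-\mathcal G(aF(u))$ is therefore a contraction of a small ball of $E$. Its fixed point satisfies $\norm{u_f}_E\leq C\norm{f}_{C^2}$ and $\norm{u_f-v_f}_E\leq C\norm{f}_{C^2}^p$. The last display then gives \eqref{eq:born}.

If $F$ is bounded and Lipschitz, the same map is a contraction of all of $E$ in a norm with an exponential weight in time. In that case $\norm{\mathcal G(aF(u))}_E\leq C$.
\end{proof}

\section{Auxiliary results}\label{app:B}

\begin{proof}[Proof of Lemma \ref{lem:control}]
By linearity we may treat the affine part and $\xi$ separately. Let $\chi_1$ be smooth, with $\chi_1=0$ on $(-\infty,r]$ and $\chi_1=1$ on $[R,\infty)$, and put $h(s)=(\alpha_0+\alpha_1s)\chi_1(s)$. On $\overline\Omega$, the free wave
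\[
\tfrac12\big(h(t-x_1)+h(t+x_1)\big)
\]
vanishes near $t=0$ and equals $\alpha_0+\alpha_1t$ for $t\geq t_1$. It solves the linear equation for every admissible $A$, so its trace gives the affine part.

Next extend $\xi=(\xi_0,\xi_1)$ by zero. For $\vartheta\in S^{n-1}$ and $i=0,1$ set
\[
g_i(\vartheta,s)=\frac{1}{2(2\pi)^n}\int_\R e^{\sqrt{-1}\,s\rho}\,\widehat{\xi_i}(\rho\vartheta)|\rho|^{n-1}\d\rho.
\]
These functions are real and even under $(\vartheta,s)\mapsto(-\vartheta,-s)$. Their $s$-derivatives of order at most $k$ are bounded by $C\norm{\xi}_{C^{k'}}$. Fourier inversion gives $\int g_i(\vartheta,x\cdot\vartheta)\d\vartheta=\xi_i(x)$. Choose $\chi_2\in C_c^\infty(-R,R)$ equal to one on $[-r,r]$, and define
\[
g(\vartheta,s)=\chi_2(s)\Big(g_0(\vartheta,s)-\int_0^sg_1(\vartheta,s')\d s'\Big),\qquad y(x,t)=\int_{S^{n-1}}g(\vartheta,x\cdot\vartheta-t+t_1)\d\vartheta.
\]
Then $y$ is a smooth free wave with $\norm{y}_{C^k}\leq C\norm{\xi}_{C^{k'}}$. Odd functions of $(\vartheta,s)$ integrate to zero at $s=x\cdot\vartheta$, so the Cauchy data of $y$ on $B_r(0)\times\{t_1\}$ equal $\xi$. By finite speed of propagation, $y$ vanishes near $\p\Omega\times\{t_1\}$. It also vanishes on $\overline\Omega$ for $t\leq R-r$, since $x\cdot\vartheta-t+t_1\geq R$ there. Let $f=y|_\Sigma$ for $t\leq t_1$ and $f=0$ for $t\geq t_1$. Then $f\in\B$, $v_f=y$ for $t\leq t_1$, and $v_f=v^\xi$ for $t\geq t_1$.
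\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
Let $\chi_h$ be a cut-off that vanishes within distance $2h$ of $\p\Omega$, equals one at distance at least $3h$, and satisfies $|\nabla\chi_h|\leq C/h$. Let $\rho_h$ be an even standard mollifier supported in $B_h(0)$, and put $P_h\phi=\rho_h*(\chi_h\phi)$. For $\phi\in V=H_0^1(\Omega)$, Hardy's inequality gives $\norm{\chi_h\phi}_V\leq C\norm{\phi}_V$ and $\norm{(1-\chi_h)\phi}\leq Ch\norm{\phi}_V$. Hence $P_h$ is uniformly bounded on $V$ and on $H$. Both $1-P_h$ and its adjoint have norm at most $Ch$ from $V$ to $H$. By duality, $1-P_h$ also has norm at most $Ch$ from $H$ to $V'$. Finally, $\norm{P_h\phi}_{C^{k'}}\leq Ch^{-k'-n}\norm{\phi}$. Take $\xi_h=(P_h\xi_0,P_h\xi_1)$.
\end{proof}

\end{document}
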